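\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\hH}{\mathrm{H}^2}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Level sets and components]{Level sets and components of the space of composition operators on the Hardy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of Shapiro and Sundberg on the connected components of the set of composition operators on the Hardy space. The component of the compact operators is shown to consist exactly of the non-isolated operators whose symbol has no finite angular derivative. For univalent symbols we decide, with no boundary regularity, when two operators lie in the same component. For arbitrary symbols we give a necessary condition and a sufficient condition which differ only by a Poisson integral.
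\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the norm topology on the set of composition operators on the Hardy space. For the general theory of these operators we refer to \cite{CM,S}.

Write $\DD$ for the unit disc, $\TT$ for the unit circle, and $dA$, $dm$ for their normalized Lebesgue measures. The Poisson kernel at $z$ is $P_z$, and $P[u]$ is the Poisson integral of $u$. A \emph{symbol} is a holomorphic map $\ph:\DD\to\DD$; its radial limits are denoted by the same letter. Each symbol induces a bounded operator $C_\ph f=f\circ\ph$ on the Hardy space $\hH$. Let $\cC$ be the set of these operators, with the distance given by the operator norm.

Berkson \cite{Be} found that $C_\ph$ is isolated in $\cC$ when $|\ph|=1$ on a set of positive measure. Shapiro and Sundberg \cite{SS} then asked for the components of $\cC$, and in particular for the component $\cK$ which contains the compact operators. They suggested that two operators in one component have a compact difference. This is false \cite{Bo,MT}, even in $\cK$ \cite{GGNS}.

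Our starting point is the work of El-Fallah, Kellay, Shabankhah and Youssfi \cite{EKSY}, where a single operator $C_\ph$ is studied through test functions and through the level sets
$$E_\ph(s)=\{\zeta\in\TT : |\ph(\zeta)|\ge s\}.$$
To compare two symbols $\ph,\psi$ we also use level sets inside the disc:
$$L_\eps=\{z\in\DD: r_\ph(z)+r_\psi(z)\ge\eps\},\qquad r_\ph(z)=\frac{1-|z|^2}{1-|\ph(z)|^2}.$$
By the Julia--Carath\'eodory theorem, $\ph$ has no finite angular derivative if and only if $r_\ph(z)\to0$ as $|z|\to1$. Let
$$\rho(z,w)=\Big|\frac{z-w}{1-\bar wz}\Big|,\qquad \beta=\log\frac{1+\rho}{1-\rho}$$
be the pseudohyperbolic and hyperbolic distances. The function $\beta(\ph,\psi)$ is defined in $\DD$ and a.e.\ on $\TT$, a point of $\TT$ being at infinite distance from every other point. Consider the conditions
\begin{align}
\sup_{z\in L_\eps}\beta(\ph,\psi)(z)&<\infty\quad\text{for every }\eps>0,\tag{N}\\
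\sup_{z\in L_\eps}P[\beta(\ph,\psi)](z)&<\infty\quad\text{for every }\eps>0.\tag{S}
\end{align}
We prove the following results.
\begin{enumerate}
\item For arbitrary symbols, (N) is necessary and (S) is sufficient for $C_\ph$ and $C_\psi$ to lie in the same component (Theorems \ref{nec} and \ref{suf}).
\item $C_\ph\in\cK$ if and only if $\ph$ has no finite angular derivative and $C_\ph$ is not isolated. Moreover $\cK$ is path connected, and it is the closure of the set of $C_\ph$ such that $\ph$ has no finite angular derivative and $\int_0^1 m(E_\ph(s))(1-s)^{-1}ds<\infty$ (Theorem \ref{comp}).
\item For univalent symbols, $C_\ph$ and $C_\psi$ lie in the same component if and only if (N) holds (Theorem \ref{univ}).
\end{enumerate}
We do not obtain a single criterion valid for all pairs of symbols; see Remarks \ref{rems}.

\section{A necessary condition}

We shall use without comment the relations
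$$e^{-\beta}\le1-\rho^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2}\le4e^{-\beta},\qquad \rho\le\frac{|z-w|}{1-|z|}\le\frac{2\rho}{1-\rho},$$
where $\rho=\rho(z,w)$ and $\beta=\beta(z,w)$. If $f$ is holomorphic, $\Re f\ge0$ and $0<p<1$, then Kolmogorov's inequality reads
\begin{equation}\label{kol}
P[|f|^p](z)\le |f(z)|^p/\cos(p\pi/2).
\end{equation}
For $\lambda\in\DD$, put
$$K_\lambda(w)=\frac1{1-\bar\lambda w},\quad F_\lambda=\sqrt{1-|\lambda|^2}\,K_\lambda,\quad k(\lambda,w)=\frac{1-|\lambda w|^2}{|1-\bar\lambda w|^2}.$$
The kernel $k$ is symmetric, positive and harmonic in each variable, and $|F_\lambda(w)|^2\le k(\lambda,w)$. For every symbol $\chi$,
\begin{equation}\label{mass}
\int_\TT k(\lambda,\chi)\,dm=k(\lambda,\chi(0))\le\frac2{1-|\chi(0)|}.
\end{equation}
Taking $\lambda=(1-h)\zeta$ we get, with a constant depending on $|\chi(0)|$,
\begin{equation}\label{carl}
m\{|\chi-\zeta|\le h\}\lesssim h,\qquad \zeta\in\TT,\ h>0.
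\end{equation}

The next lemma is the counterpart, for differences, of the test function criterion \cite[Theorem 2.2]{EKSY}. That differences can be tested on reproducing kernels is due to Choe, Choi, Koo and Park \cite{CCKP1}. We include a proof of the form we need.

\begin{lem}\label{test}
With an absolute constant,
$$\|C_\ph-C_\psi\|\lesssim N:=\sup_{\lambda\in\DD}\|F_\lambda\circ\ph-F_\lambda\circ\psi\|_{\hH}.$$
\end{lem}

\begin{proof}
Let $f\in\hH$ and $M(\lambda)=\sup\{(1-|w|^2)|f'(w)|:\rho(w,\lambda)\le4/5\}$. We claim that, for $a,b\in\DD$ and $u,v\in\mathbb C$,
\begin{equation}\label{point}
|uf'(a)-vf'(b)|^2\lesssim\int_\DD M(\lambda)^2\,|uK_\lambda(a)^2-vK_\lambda(b)^2|^2\,dA(\lambda).
\end{equation}
By M\"obius invariance we may take $a=0$. Integration over $|\lambda|<1/2$ shows that the right side dominates
$(|u-v|^2+|vb|^2)\sup_{|w|\le1/2}|f'(w)|^2$.
This proves the claim if $|b|\le1/4$. If $|b|>1/4$, the right side dominates $|uf'(a)|^2$, and by symmetry $|vf'(b)|^2$.

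Apply \eqref{point} with $(a,b,u,v)=(\ph,\psi,\ph',\psi')(z)$ and integrate against $(1-|z|^2)dA(z)$. On the right we get $\int M^2T\,dA$, where
$$T(\lambda)=\int_\DD|\ph'K_\lambda(\ph)^2-\psi'K_\lambda(\psi)^2|^2(1-|z|^2)\,dA(z).$$
The Littlewood--Paley formula gives $|\lambda|^2(1-|\lambda|^2)T(\lambda)\lesssim N^2$. The factor $|\lambda|^2$ can be dropped, because $T$ is subharmonic. The submean inequality gives $\int M^2(1-|\lambda|^2)^{-1}dA\lesssim\|f\|^2$.

It remains to bound the value of $f\circ\ph-f\circ\psi$ at $0$. Let $a=\ph(0)$ and $b=\psi(0)$, say with $|a|\ge|b|$. Then
$$\|K_a-K_b\|^2=\frac{\rho(a,b)^2(1-|ab|^2)}{(1-|a|^2)(1-|b|^2)}\le\frac{2\rho(a,b)^2}{1-|a|^2}\lesssim|F_\lambda(a)-F_\lambda(b)|^2\le N^2,$$
where $\lambda=a$ if $|a|\ge1/2$, and $\lambda=1/2$ otherwise.
\end{proof}

Since $|F_\lambda(z)-F_\lambda(w)|\le|F_\lambda(z)||z-w|/(1-|w|)$, we obtain the following.

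\begin{cor}\label{close}
If $G\subset\TT$ and $\rho(\ph,\psi)\le t\le1/2$ a.e.\ on $\TT\setminus G$, then
$$\|C_\ph-C_\psi\|^2\lesssim t^2\|C_\ph\|^2+\sup_{\lambda}\int_G\big(k(\lambda,\ph)+k(\lambda,\psi)\big)\,dm.$$
\end{cor}

MacCluer \cite{Mc} proved that if $C_\ph$ and $C_\psi$ lie in the same component and $\ph$ has a finite angular derivative at $\zeta$, then $\psi(\zeta)=\ph(\zeta)$ and $\psi'(\zeta)=\ph'(\zeta)$. Her use of almost tangential rays, applied after a rescaling, gives a uniform statement.

\begin{thm}\label{nec}
If $C_\ph$ and $C_\psi$ lie in the same component of $\cC$, then {\rm(N)} holds.
\end{thm}

\begin{proof}
We have $C_\ph^*K_z=K_{\ph(z)}$, and the distance from $K_a$ to $\mathbb CK_b$ is $\rho(a,b)\|K_a\|$. Hence any two symbols satisfy
\begin{equation}\label{adj}
r_\ph(z)^{1/2}\rho(\ph(z),\psi(z))\le\|C_\ph-C_\psi\|.
\end{equation}
Suppose that (N) fails. By symmetry we may assume that $r_\ph(z_n)\ge\eps$ and $\rho(\ph(z_n),\psi(z_n))\to1$ for some sequence $(z_n)$. Then $h_n=1-|z_n|\to0$. Two points of a connected metric space are joined by arbitrarily fine finite chains. So by \eqref{adj} there are symbols $\ph=\ph_0,\dots,\ph_N=\psi$ with
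\begin{equation}\label{link}
\rho(\ph_j(z),\ph_{j+1}(z))\le1/2\quad\text{whenever } r_{\ph_j}(z)\ge\eps/4.
\end{equation}
Let $\zeta_n=z_n/|z_n|$, $\eta_n=\ph(z_n)/|\ph(z_n)|$, and
$$G_{j,n}(\xi)=\frac{1-\bar\eta_n\ph_j(\zeta_n(1-h_n\xi))}{h_n}.$$
These functions have positive real part on discs which exhaust the half-plane $\Re\xi>0$. Since $G_{0,n}(1)\le2/\eps$, we may assume that $G_{0,n}\to G_0$ locally uniformly. Whenever $G_{j,n}$ has a finite limit $G_j$, we have
$$r_{\ph_j}(\zeta_n(1-h_n\xi))\to\Re\xi/\Re G_j(\xi).$$
As $r_{\ph_j}$ is bounded, $d_j=\inf\Re G_j(\xi)/\Re\xi$ is positive. By the Julia--Carath\'eodory theorem, $G_j(\xi)/\xi\to d_j$ as $\xi\to\infty$ on each ray of the half-plane. Note that $d_0\le2/\eps$.

Assume that $G_j$ exists and $d_j=d_0$. If $\xi$ is far out on a ray and $n$ is large, then \eqref{link} applies at $\zeta_n(1-h_n\xi)$. Thus $G_{j+1,n}(\xi)$ is bounded in $n$, and a subsequence of $G_{j+1,n}$ has a finite limit $G_{j+1}$. Moreover $|G_j-G_{j+1}|\le\frac12|G_j+\overline{G_{j+1}}|$ far out on each ray, so that
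$$|d_j-d_{j+1}|\le\tfrac12|d_je^{i\theta}+d_{j+1}e^{-i\theta}|,\qquad|\theta|<\pi/2.$$
Letting $\theta\to\pi/2$ gives $d_{j+1}=d_j$. By induction $G_N$ exists. Along a subsequence, therefore,
$$\rho(\ph(z_n),\psi(z_n))\to\frac{|G_0(1)-G_N(1)|}{|G_0(1)+\overline{G_N(1)}|}<1,$$
a contradiction.
\end{proof}

\section{A sufficient condition}

We shall move the boundary values of $\ph$ towards those of $\psi$ along hyperbolic geodesics, on a few arcs at a time. Changing a symbol one small arc at a time is the idea behind the example in \cite{GGNS}. When angular derivatives are present, infinitely many arcs have to be treated at once.

Fix symbols $\ph\ne\psi$. On $\TT$ put
$$b=\beta(\ph,\psi),\qquad W=e^{-b}/16,\qquad \theta=\arg(1-\ph\bar\psi)\in[-\pi/2,\pi/2].$$
Then, a.e.\ on $\TT$,
\begin{equation}\label{room}
\min(1-|\ph|^2,1-|\psi|^2)\ge8W|1-\bar\ph\psi|\ge8W|\ph-\psi|.
\end{equation}
Let $\omega$ be the zero-free holomorphic function with $\arg\omega=P[\theta]$ and $|\omega(0)|=1$. Thus $\Re\omega\ge0$ in $\DD$, and $\omega(1-\bar\ph\psi)>0$ a.e.\ on $\TT$. Exchanging $\ph$ and $\psi$ replaces $\omega$ by $1/\omega$.

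We call $Y\in\mathrm H^{2/3}$ \emph{admissible} if $\Re Y\ge-1/2$ in $\DD$ and
\begin{equation}\label{adm}
Y=u\omega+R\quad\text{a.e.\ on }\TT,\qquad\text{where } u\ge0,\ |R|\le W.
\end{equation}
For such a function we set
$$\Phi_Y=\frac{\ph+Y\psi}{1+Y}.$$

\begin{lem}\label{geo}
Let $Y,Y'$ be admissible. Then $\Phi_Y$ is a symbol, $|\Phi_Y-\ph|\le|\ph-\psi|$ in $\DD$, and a.e.\ on $\TT$
\begin{gather}
|1+Y|^2(1-|\Phi_Y|^2)\ge2(|Y|+W)|\ph-\psi|,\label{depth}\\
\sinh\frac{\beta(\Phi_Y,\Phi_{Y'})}2\le\frac{|Y-Y'|}{2\sqrt{(|Y|+W)(|Y'|+W)}},\label{speed}
\end{gather}
the latter wherever the denominator is not zero. Moreover, with absolute constants,
\begin{enumerate}
\item[(a)] $\|C_{\Phi_Y}-C_\ph\|\lesssim\|C_\ph-C_\psi\|$;
\item[(b)] $r_{\Phi_Y}\lesssim r_\ph+r_\psi$ in $\DD$, and $\beta(\ph,\Phi_Y)\le2b+C$ a.e.\ on $\TT$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Phi=\Phi_Y=\ph+q(\psi-\ph)$, where $q=Y/(1+Y)$ satisfies $|q|\le1$. On $\TT$,
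$$|1+Y|^2(1-|\Phi|^2)=1-|\ph|^2+|Y|^2(1-|\psi|^2)+2\Re\big(Y(1-\bar\ph\psi)\big).$$
By \eqref{room} this is at least $(6W+2u|\omega|)|1-\bar\ph\psi|$, which gives \eqref{depth}. So either $\Phi=\ph$ or $|\Phi|<1$ a.e., and $\Phi$ is a symbol. Inequality \eqref{speed} follows from \eqref{depth} and the identities
$$\Phi_Y-\Phi_{Y'}=\frac{(Y-Y')(\psi-\ph)}{(1+Y)(1+Y')},\qquad \sinh^2\frac{\beta(z,w)}2=\frac{|z-w|^2}{(1-|z|^2)(1-|w|^2)}.$$
These computations are pointwise, so \eqref{speed} holds for any measurable $Y,Y'$ of the form \eqref{adm}.

For (a) and (b) we may assume that $Y\not\equiv0$. By \eqref{depth}, $|q||\psi-\Phi|\le1-|\Phi|$. Hence, at almost every point of $\TT$ and for all $\lambda\ne0$,
$$\Big|\frac{K_\lambda(\Phi)-K_\lambda(\ph)}{K_\lambda(\psi)-K_\lambda(\ph)}\Big|=|q|\,\Big|\frac{1-\bar\lambda\psi}{1-\bar\lambda\Phi}\Big|\le2.$$
Lemma \ref{test} now gives (a). We also get $|K_\lambda(\Phi)|\lesssim|K_\lambda(\ph)|+|K_\lambda(\psi)|$ on $\TT$. Taking square roots and using \eqref{kol}, we see that this inequality persists in $\DD$. With $\lambda=\Phi(z)$ it yields
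$$1-|\Phi|\gtrsim\min(1-|\ph|,1-|\psi|)\qquad\text{in $\DD$ and a.e.\ on $\TT$}.$$
This is the first part of (b). The second follows from it, from \eqref{room}, and from $|1-\bar\ph\Phi|\le3|1-\bar\ph\psi|$.
\end{proof}

We next choose the arcs. Put $y(z)=\log(1/|z|)$ and, for $\alpha\in\TT$, $B(\alpha,R)=\{z\in\DD:|z-\alpha|<R\}$. The following use of Hardy's inequality is familiar from the theory of minimal thinness \cite{AE}.

\begin{lem}\label{area}
Let $U\ge0$ be superharmonic in $B(\alpha,R)$, where $R\le1/2$, and let $t>0$. Then, with an absolute constant,
$$\frac t{R^2}\,A\big(\{U\ge ty\}\cap B(\alpha,R/2)\big)\lesssim\inf_{B(\alpha,R/2)}\frac Uy.$$
\end{lem}

\begin{proof}
Let $X$ be a compact subset of the set on the left, and let $V$ be the balayage of $y$ onto $X$ in $B(\alpha,R)$. Then $V\le U/t$, $V\le y$, and $V=y$ quasi-everywhere on $X$. Also $V$ is the Green potential of a measure $\nu$ on $X$. By Hardy's inequality,
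$$A(X)\le\int\frac{V^2}{y^2}\,dA\lesssim\int|\nabla V|^2dA\asymp\int V\,d\nu\le\int y\,d\nu.$$
For $z,w\in B(\alpha,R/2)$, the Green function of $B(\alpha,R)$ is at least $c\,y(z)y(w)/R^2$. Hence $U(z)/t\ge V(z)\gtrsim y(z)A(X)/R^2$.
\end{proof}

For an arc $J$ with centre $\zeta$ and length $|J|<1$, let $z_J=(1-|J|)\zeta$. The concentric arc of length $s|J|$ is denoted by $sJ$.

\begin{lem}\label{arcs}
Suppose that $|\ph|<1$ a.e.\ on $\TT$, and let $0<\delta<1$. There is a family $\cJ$ of disjoint arcs, of length at most $1/10$ and covering almost all of $\TT$, such that, with absolute constants,
\begin{enumerate}
\item[(a)] $\delta\lesssim r_\ph(z_J)\le\delta$ for $J\in\cJ$;
\item[(b)] $|x-z_I|\gtrsim|J|$ for $I,J\in\cJ$ and $x\in3J$;
\item[(c)] $\sum_{J\in\cJ}|J|^2/|x-z_J|^2\lesssim1$ for a.e.\ $x\in\TT$.
\end{enumerate}
\end{lem}

\begin{proof}
For $O\subset\DD$ put
$$S_O(z)=\int_O\frac{dA(w)}{|1-\bar wz|^2},\qquad V_O(z)=\int_O\log\frac1{\rho(z,w)}\,\frac{dA(w)}{1-|w|}.$$
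The function $V_O$ is superharmonic, and $yS_O\lesssim V_O\lesssim y(1+S_O)$ for $|z|>1/2$. We claim that, for $U\ge0$ superharmonic in $\DD$ and $|z|>1/2$,
\begin{equation}\label{thin}
U(z)\le y(z)/2\quad\Longrightarrow\quad S_{\{U>y\}}(z)\le C.
\end{equation}
Indeed, let $B_j=B(z/|z|,2^{-j})$ and $m_j=\inf_{B_j}U/y$ for $j\ge1$. As long as $z\in B_{j+1}$, we have $m_j\le m_{j+1}\le1/2$. Lemma \ref{area}, applied to $U-m_jy$, then gives
$$4^jA(\{U>y\}\cap B_{j+1})\lesssim m_{j+1}-m_j.$$
We sum over these $j$. The points outside $B_2$, and those within $O(1-|z|)$ of $z$, contribute $O(1)$ to the integral. This proves \eqref{thin}.

Define increasing sequences by
$$U_0=\frac\delta8(1-|\ph|^2),\quad O_n=\{|z|>1/2:U_n>y\},\quad U_{n+1}=U_0+\kappa V_{O_n}.$$
Let $O=\bigcup O_n$ and $\Sigma=\DD\setminus O$. If the absolute constant $\kappa>0$ is small, then \eqref{thin} shows by induction that $U_n\le y/2$ on $\{|z|>1/2:U_0\le y/4\}$. Thus $U_0>y/4$ on $O$, and so $r_\ph\le\delta$ there. At points of $\Sigma$ with $|z|>1/2$ we have $U_0+\kappa V_O\le y$. Consequently
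$$r_\ph\gtrsim\delta\quad\text{and}\quad S_O\lesssim1\qquad\text{on }\Sigma,$$
both inequalities being trivial for $|z|\le1/2$. In particular $\ph$ has a finite angular derivative at each point of $\overline\Sigma\cap\TT$, and this set has measure zero.

Let $\cJ$ consist of the maximal dyadic arcs with $\dist(J,\Sigma)\ge10|J|$. Then $\dist(x,\Sigma)\asymp|J|$ on $3J$. For $x\in3J$ we get
$$|J|\lesssim|x-z_I|+\dist(z_I,\Sigma)\lesssim|x-z_I|,$$
which is (b). Given $J$, choose $z\in\Sigma$ with $\dist(z,J)\lesssim|J|$. By the Schwarz--Pick lemma,
$$r_\ph(z_J)\ge r_\ph(z)\frac{(1-|z_J|^2)^2}{4|1-\bar zz_J|^2}\gtrsim\delta.$$
Since $z_J\in O$, we have (a). Finally, the boxes $T_I=\{s\zeta:\zeta\in I,\ 0<1-s\le|I|\}$, $I\in\cJ$, are disjoint subsets of $O$. For $x\in J$ and $w\in T_I$, (b) gives $|1-\bar wz|\le|z-x|+|x-w|\lesssim|x-z_I|$. So the sum in (c) is at most $CS_O(z)\lesssim1$.
\end{proof}

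The arcs can be sorted into finitely many classes, each negligible in Corollary \ref{close}. The colouring argument is that of Mills' lemma \cite[Chapter X]{G}.

\begin{lem}\label{pave}
Let $\cJ$ be as in Lemma \ref{arcs} and let $M>0$. There is a finite partition $\cJ=\cJ_1\cup\dots\cup\cJ_N$ with the following property. If $G_n=\bigcup_{J\in\cJ_n}3J$, and if a symbol $\chi$ satisfies $\beta(\chi(z_J),\ph(z_J))\le M$ for all $J$, then
$$\sup_\lambda\int_{G_n}k(\lambda,\chi)\,dm\lesssim\gamma:=\delta+2\sup_Jr_\chi(z_J),$$
with an absolute constant.
\end{lem}

\begin{proof}
By Lemma \ref{arcs}(c) and \eqref{mass},
$$\sum_J|J|\,k(\lambda,\ph(z_J))=\int_\TT k(\lambda,\ph)\sum_J|J|P_{z_J}\,dm\le C_\ast,$$
where $C_\ast$ does not depend on $\lambda$. Take $N\ge C_\ast e^{2M}/\delta$. Given a finite subfamily of $\cJ$, colour it with $N$ colours so as to minimize the sum of $|I||J|k(\ph(z_I),\ph(z_J))$ over pairs $I\ne J$ of the same colour. Recolouring one arc cannot decrease this sum. After a diagonal argument we thus have a partition of $\cJ$ with
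$$\sum_{J\in\cJ_n,\,J\ne I}|J|\,k(\ph(z_I),\ph(z_J))\le C_\ast/N,\qquad I\in\cJ_n.$$
Put $v_J=\chi(z_J)$, and let $\nu$ be the sum of the point masses $|J|$ at $v_J$, $J\in\cJ_n$. We use Harnack's inequality in both variables and add the diagonal term, which is at most $2r_\chi(z_I)$. This gives
\begin{equation}\label{onpts}
\int k(v_I,v)\,d\nu(v)\le\gamma,\qquad I\in\cJ_n.
\end{equation}
For any $\lambda\in\DD$,
$$\int_{G_n}k(\lambda,\chi)\,dm\lesssim\int k(\lambda,v)\,d\nu(v)\le\int\frac{1-|v|^2}{|1-\bar\lambda v|^2}\,d\nu(v)+\int\frac{1-|\lambda|^2}{|1-\bar\lambda v|^2}\,d\nu(v).$$
Choose $I\in\cJ_n$ which minimizes $|1-\bar\lambda v_I|$ up to a factor $2$. Then $|1-\bar v_Iv_J|\le3|1-\bar\lambda v_J|$ for $J\in\cJ_n$, so the first term on the right is at most $9\gamma$.

By \eqref{onpts}, a dyadic Carleson box of side $\ell$ whose top half contains some $v_I$ has $\nu$-measure $O(\gamma\ell)$. The points $v_I$ in an arbitrary dyadic box are covered by the maximal boxes of this kind inside it, and these are disjoint. So $\nu$ has Carleson norm $O(\gamma)$, which bounds the second term.
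\end{proof}

\begin{lem}\label{local}
Let $\cJ$ be as in Lemma \ref{arcs}, and suppose that $\sup_JP[b](z_J)<\infty$. There are holomorphic functions $Y_J$, $J\in\cJ$, such that:
\begin{enumerate}
\item[(a)] $\sum_J|Y_J|\,1_{\TT\setminus3J}\le W$ a.e.;
\item[(b)] if $0\le t_J\le1$, then $Y=\sum t_JY_J$ is admissible, and $|Y(z_I)|\le C$ for $I\in\cJ$;
\item[(c)] for $Y=\sum Y_J$, \eqref{adm} holds with $u\asymp1/|\omega(z_J)|$ on $J$, uniformly in $J$.
\end{enumerate}
\end{lem}

\begin{proof}
With a small absolute constant $c_0$, let
$$w_J(x)=\min\Big(1,\ c_0W(x)\frac{|J|^2}{|x-z_J|^2}\frac{|\omega(z_J)|}{|\omega(x)|}\Big),\qquad x\in\TT.$$
By the hypothesis and \eqref{kol}, $P[\log(1/w_J)](z_J)$ is bounded in $J$. We first find an open arc $J^*$ between $2J$ and $3J$, and $Q_J\in\mathrm H^\infty$, such that
$$0<Q_J\le1\text{ on }J^*,\qquad Q_J\ge c\text{ on }J,\qquad|Q_J|=w_J\text{ a.e.\ off }J^*,$$
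with $c>0$ independent of $J$.

Move $z_J$ to $0$ by an automorphism of $\DD$, keeping the same notation. Now $\log(1/w_J)$ has bounded $L^1$ norm, and the components of $2J\setminus J$, $3J\setminus2J$ and $\TT\setminus3J$ have lengths bounded below. By Fubini's theorem we can choose the endpoints $a,a'$ of $J^*$, one in each component of $3J\setminus2J$, so that
$$\int_\TT\frac{\log(1/w_J(x))}{\sqrt{|x-a||x-a'|}}\,dm(x)\le C.$$
Consider the complement of the slit $\TT\setminus J^*$ in the Riemann sphere. Its harmonic measure at points of $J$ has density $O((|x-a||x-a'|)^{-1/2})$. So the solution $v\ge0$ of the Dirichlet problem with data $\log(1/w_J)$ on both sides of the slit satisfies $v\le C$ on $J$. Since $v(1/\bar z)=v(z)$, it has a conjugate $\tilde v$ which vanishes on $J^*$. Take $Q_J=e^{-v-i\tilde v}$.

Return to the original variable and put $Y_J=\omega Q_J/|\omega(z_J)|$. Property (a) follows from Lemma \ref{arcs}(c), even with $J^*$ in place of $3J$. By \eqref{kol},
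\begin{equation}\label{om}
\int_{3J}|\omega/\omega(z_J)|^{2/3}dm\lesssim|J|.
\end{equation}
Hence $\int|Y_J|^{2/3}dm\lesssim|J|$, and $Y=\sum t_JY_J$ converges in $\mathrm H^{2/3}$. It satisfies \eqref{adm} with
$$u=\sum_Jt_JQ_J1_{J^*}/|\omega(z_J)|.$$
If the sum is finite and $s>0$, then $Y/(1+s\omega)$ is bounded and has real part at least $-1/16$ on $\TT$, hence in $\DD$. Letting $s\to0$ and passing to infinite sums, we see that $Y$ is admissible. By Lemma \ref{arcs}(b), $P_{z_I}$ varies by a bounded factor on each $3J$. So \eqref{om} gives
$$|Y(z_I)|^{2/3}\le P[|Y|^{2/3}](z_I)\lesssim1+\sum_J\int_JP_{z_I}\,dm=2.$$
Finally, by Lemma \ref{arcs}(b), only boundedly many arcs $3I$ meet $J$, and they satisfy $|I|\asymp|J|$. For these $|\omega(z_I)|\asymp|\omega(z_J)|$, by Harnack's inequality for $\Re\sqrt\omega$. This gives (c).
\end{proof}

Let $\cB(\ph,\psi)$ be the convex set of symbols $\chi$ with $|2\chi-\ph-\psi|\le3|\ph-\psi|$ in $\DD$. It contains $\ph$ and $\psi$. Let $\Delta(\ph,\psi)$ be the diameter of $\{C_\chi:\chi\in\cB(\ph,\psi)\}$. Observe that, pointwise,
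\begin{equation}\label{inB}
\chi\in\cB(\ph,\psi)\quad\Longrightarrow\quad\rho(\chi,\ph)\le8\rho(\ph,\psi).
\end{equation}

\begin{lem}\label{chain}
Suppose that $(\ph,\psi)$ satisfies {\rm(S)}, and let $\eta>0$. There is a finite chain $\ph=\chi_0,\chi_1,\dots,\chi_l=\psi$ in $\cB(\ph,\psi)$ such that each pair $(\chi_j,\chi_{j+1})$ satisfies {\rm(S)} and $\Delta(\chi_j,\chi_{j+1})\le\eta$. If $\ph$ has no finite angular derivative, we can also arrange that $\|C_{\chi_j}-C_\ph\|\lesssim\|C_\ph-C_\psi\|$, with an absolute constant.
\end{lem}

\begin{proof}
We may assume that $\ph\ne\psi$. Since $0\in L_1$, the function $b$ is integrable, and $|\ph|<1$ a.e. Take logarithms in \eqref{room}, integrate against $P_z$ and use Jensen's inequality. We get
$$|\ph-\psi|\le2e^{P[b]}\min(1-|\ph|^2,1-|\psi|^2)\qquad\text{in }\DD,$$
so (N) holds. Given a small $\gamma>0$, we can therefore choose $\delta\le\gamma$ such that $r_\ph(z)\le\delta$ implies $r_\psi(z)\le\gamma$. Let $\cJ$ be given by Lemma \ref{arcs}. The points $z_J$ lie in a single set $L_\eps$, so Lemma \ref{local} applies.

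By Lemma \ref{geo} and (N), there is $M$ with the following property. If $Y$ is admissible and $\rho(\chi(z_J),\Phi_Y(z_J))\le1/2$ for all $J$, then
\begin{equation}\label{good}
\beta(\chi(z_J),\ph(z_J))\le M\quad\text{and}\quad r_\chi(z_J)\le C\gamma\qquad(J\in\cJ),
\end{equation}
where $C$ is absolute. Take the partition of Lemma \ref{pave} for this $M$, and put $Z_n=\sum_{J\in\cJ_n}Y_J$.

Fix $n$, and for $0\le s\le1$ let $\Psi_s=\Phi_Y$ with $Y=Z_1+\dots+Z_{n-1}+sZ_n$. By Lemma \ref{geo}(b), every pair $(\Psi_s,\Psi_t)$ satisfies (S). By \eqref{speed} and Lemma \ref{local}(a),
$$\rho(\Psi_s,\Psi_t)\le|s-t|\qquad\text{a.e.\ on }\TT\setminus G_n.$$
At the points $z_J$ we have, with a constant independent of $J$,
$$|\Psi_s-\Psi_t|\le4|s-t||Z_n||\ph-\psi|\lesssim|s-t|(1-|\Psi_s|).$$
So if $|s-t|$ is small, \eqref{inB} shows that every $\chi\in\cB(\Psi_s,\Psi_t)$ satisfies \eqref{good}. Corollary \ref{close} and Lemma \ref{pave} now give
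$$\Delta(\Psi_s,\Psi_t)\le C\sqrt\gamma+O(|s-t|),$$
with $C$ absolute. We choose $\gamma$ with $C\sqrt\gamma<\eta$ and let $n=1,\dots,N$. This produces a chain of the required kind from $\ph$ to $\Phi=\Phi_Y$, where $Y=\sum Y_J=u\omega+R$.

We repeat the construction starting from $\psi$, with the same arcs and with $1/\omega$ in place of $\omega$. It gives a chain from $\psi$ to
$$\Phi'=\frac{\psi+Y'\ph}{1+Y'},\qquad Y'=\frac{u'}\omega+R',\qquad u'\asymp|\omega(z_J)|\text{ on }J.$$
By \eqref{speed}, the boundary values of $\Phi$ and $\Phi'$ are at bounded hyperbolic distance from $\Phi_{u\omega}$ and $\Phi_{\omega/u'}$ respectively. Since $u\asymp1/u'$, another use of \eqref{speed} shows that $\beta(\Phi,\Phi')\in L^\infty(\TT)$. Thus the symbols $\Psi_s=(1-s)\Phi+s\Phi'$ satisfy $\rho(\Psi_s,\Psi_t)\lesssim|s-t|$ a.e.\ on $\TT$. By \eqref{inB} and Corollary \ref{close}, a fine subdivision of this segment completes the chain.

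If $\ph$ has no finite angular derivative, then $\cJ$ is finite, by Lemma \ref{arcs}(a). So $u\asymp u'\asymp1$. In this case we replace the segment by the families associated with $(1-s)Y+s\omega$ and $(1-s)Y'+s/\omega$. Both end at $\Phi_\omega$, and both satisfy the same Lipschitz estimate, by \eqref{speed}. Lemma \ref{geo}(a) then applies to all members of the chain.
\end{proof}

\begin{thm}\label{suf}
If $(\ph,\psi)$ satisfies {\rm(S)}, then $C_\ph$ and $C_\psi$ are joined by a path in $\cC$. If in addition $\ph$ has no finite angular derivative, the path can be chosen with diameter at most $C\|C_\ph-C_\psi\|$, where $C$ is absolute.
\end{thm}

\begin{proof}
Let $\eta=\|C_\ph-C_\psi\|>0$. The chain of generation $1$ is given by Lemma \ref{chain} with $\eta/2$. To pass from generation $n$ to generation $n+1$, apply that lemma to each link, with $2^{-n-1}\eta$. Repeating terms if necessary, we index these chains by nested partitions of $[0,1]$ whose mesh tends to zero.

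An operator inserted in a link of generation $n$ is within $2^{-n}\eta$ of the ends of that link, by the definition of $\Delta$. Hence all operators ever inserted in it are within $2^{1-n}\eta$ of its ends. We have thus defined a uniformly continuous map from a dense subset of $[0,1]$ into $\cC$. It stays within $\eta$ of the first chain.

Finally $\cC$ is complete. Indeed, if $C_{\chi_n}$ converges in norm, then $\chi_n$ converges in $\hH$ to some $\chi$, and $|\chi(0)|<1$ because $\|C_{\chi_n}\|^2\ge(1-|\chi_n(0)|^2)^{-1}$. The limit is then $C_\chi$. So our map extends to the required path.
\end{proof}

\section{The component of the compact operators}

The compact composition operators form a connected set \cite{SS}, so $\cK$ is the component of $C_0$. Gallardo-Guti\'errez, Gonz\'alez, Nieminen and Saksman \cite{GGNS} found non-compact operators in $\cK$, using symbols with one Clark measure equal to $m$ plus a continuous singular measure. The description of $\cK$ was left open. Line segments are of no help here: by \cite{CCKP2}, a polygonal path which starts at a compact operator contains only compact operators.

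Recall from \cite[Section 3]{EKSY} that $C_\ph$ is Hilbert--Schmidt exactly when $\int_0^1m(E_\ph(s))(1-s)^{-2}ds<\infty$. The condition relevant to $\cK$ is
\begin{equation}\label{level}
\int_0^1\frac{m(E_\ph(s))}{1-s}\,ds=\int_\TT\log\frac1{1-|\ph|}\,dm<\infty.
\end{equation}
It says that $\ph$ is not an extreme point of the unit ball of $\mathrm H^\infty$, and it implies that $C_\ph$ is not isolated \cite{SS}.

\begin{thm}\label{comp}
For a symbol $\ph$, the following are equivalent.
\begin{enumerate}
\item[(a)] $C_\ph\in\cK$.
\item[(b)] $\ph$ has no finite angular derivative, and $C_\ph$ is not isolated in $\cC$.
\item[(c)] $C_\ph$ is a norm limit of operators $C_{\chi_n}$, where each $\chi_n$ satisfies \eqref{level} and has no finite angular derivative.
\item[(d)] $C_\ph$ is joined to $C_0$ by a path in $\cC$.
\end{enumerate}
In particular, if $\ph$ satisfies \eqref{level}, then $C_\ph\in\cK$ if and only if $\ph$ has no finite angular derivative.
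\end{thm}

\begin{proof}
Clearly (d) implies (a). By MacCluer's theorem, and because $\cK$ has more than one point, (a) implies (b).

Assume (b). Take $\psi\ne\ph$ with $\|C_\ph-C_\psi\|$ as small as we please, and let $\chi=\Phi_\omega$, in the notation of Section 3. By Lemma \ref{geo}(a), $\|C_\chi-C_\ph\|$ is small. By \eqref{depth},
$$1-|\chi|^2\ge\frac{2|\omega||\ph-\psi|}{|1+\omega|^2}\qquad\text{a.e.\ on }\TT.$$
The right side is the modulus of a nonzero function of the Nevanlinna class, so $\chi$ satisfies \eqref{level}.

Suppose that $\chi$ has a finite angular derivative at $\zeta$. By \eqref{speed} and Corollary \ref{close}, the map $t\mapsto C_{\Phi_{t\omega}}$ is continuous on $(0,1]$. By MacCluer's theorem, all the symbols $\Phi_{t\omega}$ have the same value and the same derivative at $\zeta$. Julia's lemma gives
$$\frac{|\chi(\zeta)-\Phi_{t\omega}(z)|^2}{1-|\Phi_{t\omega}(z)|^2}\le|\chi'(\zeta)|\,\frac{|\zeta-z|^2}{1-|z|^2},\qquad z\in\DD.$$
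Letting $t\to0$ we obtain the same inequality for $\ph$. So $\ph$ has a finite angular derivative at $\zeta$, contrary to (b). This proves (c).

Assume (c), and put $\chi_0=0$. For the pair $(\chi_n,\chi_{n+1})$ the sets $L_\eps$ are compact in $\DD$, and
$$\beta(\chi_n,\chi_{n+1})\le\beta(0,\chi_n)+\beta(0,\chi_{n+1})\in L^1(\TT).$$
So (S) holds. Theorem \ref{suf} joins $C_{\chi_n}$ to $C_{\chi_{n+1}}$ by paths whose diameters tend to zero. Their concatenation, completed by the endpoint $C_\ph$, gives (d).
\end{proof}

\begin{rem}\label{rems}
1. Theorem \ref{comp} describes every component which contains a symbol without finite angular derivative: it is either $\cK$ or an isolated point.

2. Let $I$ be an inner function without finite angular derivative, and let $\sigma$ satisfy \eqref{level}. Then $C_{\sigma\circ I}=C_IC_\sigma$ belongs to $\cK$. Since $C_I$ is bounded below, this operator is compact only when $C_\sigma$ is.

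3. Neither (N) nor (S) characterizes the components for all symbols. The pair $(I,0)$ satisfies (N), but $C_I$ is isolated by Berkson's theorem. In the other direction, there are compact operators $C_\ph$ for which \eqref{level} fails \cite{SS}, and then $(\ph,0)$ does not satisfy (S).
\end{rem}

\section{Univalent symbols}

Bourdon \cite{Bo} decided when two linear fractional symbols induce operators in the same component. For symbols with higher order boundary data, Kriete and Moorhouse \cite{KM} determined when the segment between them gives a continuous path; see \cite{CCKP2} for a general study of such segments. We now show that for univalent symbols no regularity is needed.

Throughout this section $\ph\ne\psi$ are univalent and satisfy (N). We write
$$g=\psi-\ph,\qquad\ph_t=\ph+tg\quad(0\le t\le1).$$
Constants may depend on $\ph$ and $\psi$. The first lemma rests on the fact that composition with a univalent symbol does not increase the Dirichlet integral $\cD(f)=\int_\DD|f'|^2dA$. It is a capacitary estimate in the manner of Beurling; compare \cite[Section 3]{EKSY}.

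\begin{lem}\label{tight}
As $M\to\infty$,
$$\eps(M):=\sup_{\zeta\in\TT,\,h>0}\frac1h\,m\{|\ph-\zeta|\le h,\ |g|>Mh\}\longrightarrow0.$$
In particular $|\ph|<1$ a.e.\ on $\TT$.
\end{lem}

\begin{proof}
Let $X$ be the set in braces, and suppose that $m(X)\ge\eta h$ with $0<\eta<1$. We must bound $M$ in terms of $\eta$. Since $Mh<2$, we may assume that $\Lambda=\log(1/h)$ is large.

Let $\sigma=m|_X/m(X)$ and $f=-\log(1+h-\bar\zeta\ph)$. Then $\cD(f)\le\Lambda+C$ by univalence, and $\Re(f-f(0))\ge\Lambda-C$ on $X$. By the Cauchy--Schwarz inequality,
$$\iint\log\frac1{|x-x'|}\,d\sigma\,d\sigma=\sum_{n\ge1}\frac{|\widehat\sigma(n)|^2}n\ge\frac{(\Lambda-C)^2}{\Lambda+C}\ge\Lambda-3C.$$
As $\sigma\le m/(\eta h)$, we have $\iint\log^+(h/|x-x'|)\,d\sigma\,d\sigma\lesssim1/\eta$. Therefore also $\iint\log^+(|x-x'|/h)\,d\sigma\,d\sigma\lesssim1/\eta$. So half of the mass of $\sigma$ lies within $C(\eta)h$ of some $x\in\TT$. At $z=(1-h)x$ we get $P[1_X](z)\ge c(\eta)>0$.

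Inequality \eqref{kol} for $1/(1-\bar\zeta\ph)$ now gives $|\ph(z)-\zeta|\le C(\eta)h$. Thus $r_\ph(z)\ge c(\eta)$, and (N) gives $|\psi(z)-\zeta|\le C(\eta)h$. But $|\psi-\zeta|\ge(M-1)h$ on $X$. Applying \eqref{kol} to $1-\bar\zeta\psi$, we conclude that $M\le C(\eta)$.

Covering $\TT$ by $O(1/h)$ arcs of length $h$, we get $m\{|\ph|=1,\ |g|>Mh\}\lesssim\eps(M)$. Let $h\to0$ and then $M\to\infty$ to obtain the last assertion.
\end{proof}

\begin{lem}\label{end}
We have $\|C_{\ph_t}-C_\ph\|\to0$ as $t\to0$.
\end{lem}

\begin{proof}
Let $G_M=\{x\in\TT:|g|>M(1-|\ph|)\}$. We first show that
\begin{equation}\label{L1}
\lim_{M\to\infty}\ \sup_\lambda\int_{G_M}k(\lambda,\ph)\,dm=0.
\end{equation}
Let $\Omega=\ph(\DD)$, and let $\sigma$ be the image of $m|_{G_M}$ under $\ph$. It is carried by $\DD\cap\partial\Omega$. Since $k(\lambda,w)=\int P_wP_\lambda\,dm$, it is enough to estimate $\int P_w(\alpha)\,d\sigma(w)$ uniformly in $\alpha\in\TT$.

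Let $u$ be the Green function of $\Omega$ with pole $\ph(0)$, extended by zero. Off the pole it is subharmonic, and its Riesz measure is the image of $m$ under $\ph$. Near $\TT$ we have $u\le Cy$. For $j\ge j_0$, where $j_0$ depends only on $\ph(0)$, put $B_j=B(\alpha,2^{-j})$ and $a_j=\sup_{B_j}u/y\le C$.

Let $D_w$ be the disc with centre $w$ and radius $\kappa(1-|w|)$, and let $O=\{w\in\DD:D_w\cap\partial\Omega\ne\emptyset\}$. If $w\in B_{j+1}$, then $u\le2a_jy(w)$ on the disc with centre $w$ and radius $(1-|w|)/2$. The complement of $\Omega$ is connected and unbounded. So Beurling's projection theorem gives $u\le a_jy/2$ on $O\cap B_{j+1}$, provided that the absolute constant $\kappa\le1/4$ is small. Lemma \ref{area}, applied to $a_jy-u$, yields
$$a_js_j\lesssim a_j-a_{j+1},\qquad\text{where } s_j=4^jA(O\cap B_{j+1}).$$

By Jensen's formula, $\sigma(D_w)\lesssim a_j(1-|w|)$ for $w\in B_{j+1}$. Also $\sigma(D_w)\lesssim\eta(1-|w|)$ for all $w$, where $\eta=\eps(M/4)$. By Fubini's theorem,
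\begin{align*}
\int P_w(\alpha)\,d\sigma(w)&\lesssim\int_O\frac{\sigma(D_w)}{1-|w|}\,\frac{dA(w)}{|\alpha-w|^2}\\
&\lesssim\eta+\sum_{j\ge j_0}\min(\eta,a_j)\,s_j\lesssim\eta+\int_0^C\min(\eta/a,1)\,da.
\end{align*}
By Lemma \ref{tight} this tends to zero as $M\to\infty$, which proves \eqref{L1}.

Off $G_M$ we have $\rho(\ph,\ph_t)\le tM$, and hence $k(\lambda,\ph_t)\ge(1-2tM)k(\lambda,\ph)$ by Harnack's inequality. Comparing the total masses given by \eqref{mass}, we get
$$\int_{G_M}k(\lambda,\ph_t)\,dm\le\int_{G_M}k(\lambda,\ph)\,dm+O(tM)$$
for $M\ge1$, uniformly in $\lambda$. The lemma follows from \eqref{L1} and Corollary \ref{close}.
\end{proof}

The intermediate symbols $\ph_t$ need not be univalent. To control them we use the fact that $\ph$ and $\psi$ preserve cyclic order.

\begin{lem}\label{mid}
Let $0<\tau<1/2$. As $M\to\infty$,
$$\frac1h\,m\{|\ph_t-\zeta|\le h,\ |g|>Mh\}\longrightarrow0,$$
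uniformly for $\tau\le t\le1-\tau$, $\zeta\in\TT$ and $h>0$.
\end{lem}

\begin{proof}
Constants may now depend on $\tau$. After a rotation, $\zeta=1$. Let $X$ be the set in braces, restricted to points where $\ph$ and $\psi$ have radial limits. For $\chi\in\{\ph,\psi\}$ and $x\in X$ we have $1-\Re\chi(x)\le h/\tau$. Let $\Gamma_\chi(x)$ be the horizontal segment going to the right from $\chi(x)$ to a point $e_\chi(x)$ of the right half of $\TT$. Its length is at most $h/\tau$.

Fix $D\ge4/\tau$. Say that $x,x'\in X$ are \emph{far} if $|\Im(\ph(x)-\ph(x'))|>Dh$. In that case, since $|\Im\ph_t|\le h$ on $X$, the number $\Im(\psi(x)-\psi(x'))$ has the opposite sign, and modulus at least $\tau Dh/2$. Say that $x$ \emph{blocks} $x'$ if they are far and, for $\chi=\ph$ or $\chi=\psi$, the image under $\chi$ of the radius $[0,x')$ meets $\Gamma_\chi(x)$.

Among three pairwise far points $x_1,x_2,x_3$, one blocks another. Suppose not. Follow $\chi([0,x_j])$ until it first meets $\Gamma_\chi(x_j)$, and then follow this segment. We get three simple arcs from $\chi(0)$ to $\TT$, which by univalence meet only at $\chi(0)$. Since $\chi$ preserves orientation at $0$, the points $e_\chi(x_j)$ have the same cyclic order as the $x_j$. But the triples $e_\ph(x_j)$ and $e_\psi(x_j)$ lie on the right half of $\TT$ in opposite orders. This is a contradiction.

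Next fix $x$ and $\chi$, and put $e=e_\chi(x)$. If $x$ blocks $x'$ through $\chi$, then $|\chi(x')-e|\ge\tau Dh/2$, while $|\chi(z)-e|\le h/\tau$ at some $z\in[0,x')$. Let $I$ be the arc with centre $x'$ and length $1-|z|$. By \eqref{kol},
$$\int_{5I}|\chi-e|^{1/2}dm\lesssim|I|\,h^{1/2}.$$
So the points of $5I$ blocked by $x$ through $\chi$ have measure $O(|I|D^{-1/2})$, and $|\chi-e|\le Ch$ on half of $I$. By Vitali's lemma there are disjoint such arcs $I$ for which the arcs $5I$ cover all these points. By \eqref{carl}, $\sum|I|\lesssim h$. Thus the set blocked by $x$ has measure $O(hD^{-1/2})$.

Finally, if $x'\in X$ is not far from $x$, then $|\ph(x')-e_\ph(x)|\le2Dh$. These points have measure at most $2Dh\,\eps(M/(2D))$. Every triple in $X^3$ contains a pair which is not far, or a point which blocks another. Hence
$$m(X)^3\lesssim m(X)^2\,h\,\big(D^{-1/2}+D\,\eps(M/(2D))\big).$$
Let $M\to\infty$ and then $D\to\infty$.
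\end{proof}

\begin{thm}\label{univ}
For univalent symbols $\ph$ and $\psi$, the following are equivalent.
\begin{enumerate}
\item[(a)] $C_\ph$ and $C_\psi$ lie in the same component of $\cC$.
\item[(b)] $\beta(\ph,\psi)$ is bounded on $L_\eps$ for every $\eps>0$.
\item[(c)] The map $t\mapsto C_{(1-t)\ph+t\psi}$ is norm continuous on $[0,1]$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Theorem \ref{nec}. Assume (b), with $\ph\ne\psi$. Continuity at $t=0$ is Lemma \ref{end}, and continuity at $t=1$ follows by symmetry.

Let $s,t\in[\tau,1-\tau]$, and write $\lambda=(1-h)\zeta$ with $\zeta\in\TT$. On the set $\{|g|\le Mh\}$ we have
$$|F_\lambda\circ\ph_s-F_\lambda\circ\ph_t|\le M|s-t|\,|F_\lambda\circ\ph_t|.$$
For the rest of the circle, \eqref{carl} gives, for any $D\ge2$,
$$\int_{|g|>Mh}|F_\lambda\circ\ph_t|^2dm\lesssim\frac1D+\frac1h\,m\{|\ph_t-\zeta|\le Dh,\ |g|>Mh\},$$
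and the same holds for $s$. We choose $D$ large, then $M$ large by Lemma \ref{mid}, and then $|s-t|$ small. This makes $\|F_\lambda\circ\ph_s-F_\lambda\circ\ph_t\|_{\hH}$ small uniformly in $\lambda$. Lemma \ref{test} gives (c).
\end{proof}

\end{document}
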